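\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\partial}
\newcommand{\gd}{\nabla}
\newcommand{\Le}{\mathcal L_\eps}
\newcommand{\AN}{\mathcal A_\eps^N}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A multiplier proof of uniform observability]
{A multiplier proof of uniform boundary observability for periodic wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

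\begin{document}

\begin{abstract}
We give a short proof of two-sided boundary observability, uniform in the period $\eps$, for Dirichlet wave equations with symmetric Lipschitz periodic coefficients in bounded $C^{2,1}$ domains. It recovers the theorem of Huang and Zhuge, which covers eigenvalues up to $\delta\eps^{-4/3}$, and it applies up to $\eps^{-\theta}$ for every $\theta<2$. We test the equation with a Rellich multiplier whose derivatives are replaced by differences over one period. The only input from homogenization is the first-order cell problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded domain. This paper concerns the operator
\[
 \pt_t^2+\Le,\qquad \Le=-\diver\big(A(x/\eps)\gd\big),\qquad \eps>0,
\]
where $A=(a_{ij})$ is a real, symmetric, $\Z^d$-periodic Lipschitz matrix such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq.A}
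 \Lambda^{-1}|\xi|^2\le A(y)\xi\cdot\xi\le\Lambda|\xi|^2\quad(y,\xi\in\R^d),
 \qquad |\gd A|\le\Lambda\quad\text{a.e.}
\end{equation}
Fix an orthonormal basis $\{\psi_{\eps,k}\}$ of $L^2(\Om;\mathbb C)$ consisting of Dirichlet eigenfunctions of $\Le$, with eigenvalues $\lambda_{\eps,k}$, and put
\[
 \AN=\operatorname{span}\{\psi_{\eps,k}:\lambda_{\eps,k}\le N\}.
\]
The low frequency waves are the solutions of
\begin{equation}\label{eq.wave}
 \begin{cases}
  (\pt_t^2+\Le)u_\eps=0&\text{in }\Om\times(0,T),\\
  u_\eps=0&\text{on }\pt\Om\times(0,T),\\
  (u_\eps,\pt_tu_\eps)|_{t=0}\in\AN\times\AN.
 \end{cases}
\end{equation}
Their energy
\[
 E_\eps=\frac12\int_\Om\big\{A(x/\eps)\gd u_\eps\cdot\overline{\gd u_\eps}+|\pt_tu_\eps|^2\big\}\dd x
\]
does not depend on $t$. One asks for which $N$ it can be measured from the boundary with constants that stay bounded as $\eps\to0$.

\begin{theorem}\label{t.main}
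Let $\Om$ be a bounded $C^{2,1}$ domain, let $A$ be as above, and let $0<\theta<2$. There are positive constants $\eps_0$, $T_0$ and $C$, depending only on $d$, $\Om$, $\Lambda$ and $\theta$, such that for
\[
 0<\eps\le\eps_0,\qquad N\le\eps^{-\theta},\qquad T\ge T_0,
\]
all solutions of \eqref{eq.wave} obey
\begin{equation}\label{eq.obs}
 C^{-1}E_\eps\le\frac1T\int_0^T\int_{\pt\Om}|\gd u_\eps|^2\dd\sigma\dd t\le CE_\eps .
\end{equation}
\end{theorem}

The case $\theta=4/3$ is the theorem of Huang and Zhuge \cite[Theorem~1.1]{HZ}, with their small factor $\delta$ equal to $1$. Our aim is a simpler proof of that theorem. The range $4/3<\theta<2$ needs no additional argument and appears to be new. We do not reach the cutoff $\delta\eps^{-2}$, which is expected to be the optimal one.

Theorem~\ref{t.main} follows from a stationary estimate in which $z$ is subject to no spectral condition.

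\begin{theorem}\label{t.stat}
With $\Om$, $A$ and $\theta$ as in Theorem~\ref{t.main}, there are $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, $0\le\lambda\le2\eps^{-\theta}$, $z\in H^2(\Om)\cap H_0^1(\Om)$ and $f=(\Le-\lambda)z$. Then
\begin{align}
 \norm{\gd z}_{L^2(\pt\Om)}&\le C\big(\norm{\gd z}_{L^2(\Om)}+\norm{f}_{L^2(\Om)}\big),\label{eq.upper}\\
 \norm{\gd z}_{L^2(\Om)}&\le C\big(\norm{\gd z}_{L^2(\pt\Om)}+\norm{f}_{L^2(\Om)}\big).\label{eq.lower}
\end{align}
\end{theorem}

\subsection*{Techniques in the proofs}
The proof in \cite{HZ} compares $z$ with a solution of the homogenized Dirichlet problem. It needs a second-order expansion with two boundary layers, asymptotics of the Poisson kernel, a commutator bound for the Dirichlet-to-Neumann map, and unique continuation. We use none of these, nor the uniform regularity theory of Avellaneda and Lin. Our tools are the first-order corrector and the inequalities of Caccioppoli and Hardy.

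\subsubsection*{Differences in place of derivatives}
The Rellich multiplier $h\cdot\gd z$ differentiates the coefficients, which costs a factor $\eps^{-1}$. A difference quotient $D_k$ over one period commutes with $\Le$. We extend $z$ by zero and test its equation with $p_kD_kz+D_k(p_kz)$, where $p$ is $h$ plus its first-order corrector. The result (Lemma~\ref{l.comm}) is the Rellich identity of the homogenized operator for a local average of $z$, with errors that can be absorbed.

\subsubsection*{A field that vanishes on the boundary}
The boundary term in this identity has no evident sign. For the upper bound we make it small, by choosing a field $h$ that rises from $0$ to unit size within distance $R=K\eps$ of $\pt\Om$, where $K$ is a large constant. The interior term is then positive by a Hardy-type inequality, and it controls $R^{-1}\int|\gd z|^2$ over the layer of width $R$. The errors are small multiples of the same quantity and of the total energy. The condition $\theta<2$ makes the wavelength $\lambda^{-1/2}$ exceed $R$ by a power of $\eps$, so a rapidly decaying power weight is negligible at one wavelength from the boundary.

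\subsubsection*{The lower bound}
We use the same identity with $h(x)=x$. The boundary term is the integral of the conormal derivative against a function that the upper bound controls, so the Cauchy--Schwarz inequality gives \eqref{eq.lower}.

\subsection*{Literature}
For fixed coefficients, the multiplier method and the link with exact controllability are presented in Lions \cite{Lions}. For oscillating coefficients, Avellaneda, Bardos and Rauch \cite{ABR} showed that a spectral cutoff is necessary. Castro \cite{Castro} reached $\delta\eps^{-2}$ in one dimension, and Lebeau \cite{Lebeau} treated oscillating densities in higher dimensions. For \eqref{eq.wave}, Lin and Shen \cite{LS} obtained the cutoff $cT^{-1}\eps^{-1/2}$. Geng, Wang and Wang \cite{GWW} obtained $\delta\eps^{-1}$, building on the eigenfunction bounds of Kenig, Lin and Shen \cite{KLS}, and they announce further work on larger cutoffs. The best earlier result we know is that of \cite{HZ}.

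Several ideas below are borrowed. Rellich identities with a difference over one period in place of a derivative are due to Kenig and Shen \cite{KS1}, \cite[Section~8]{KS2}, who used them for solutions of $\Le u=0$. Correcting $h$ is Tartar's method of oscillating test functions. The symmetrized multiplier with a weight is of Morawetz type \cite{Morawetz}. The overall plan follows the work of Hassell and Tao \cite[Sections~3--4]{HT} on a fixed metric. They first rule out concentration near the boundary, by a differential inequality in the normal variable, and then deduce the lower bound from a positive commutator applied to the zero extension. The passage from a stationary estimate to observability is that of Burq and Zworski \cite{BZ} and Miller \cite{Miller}; versions of it are used in \cite{GWW,HZ}.

\subsection*{Notation}
Constants $C,c>0$ depend only on $d$, $\Om$, $\Lambda$ and $\theta$. We write $\norm{\cdot}_G$ for the $L^2$ norm on a set $G$, and $\norm{\cdot}$ for the $L^2$ norm on $\R^d$, functions on $\Om$ being extended by zero. For periodic $F$ we put $F^\eps(x)=F(x/\eps)$. The outer unit normal is $\nu$. Repeated indices are summed unless stated otherwise.

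\subsection*{Outline of the paper}
Section~\ref{s.reduction} derives Theorem~\ref{t.main} from Theorem~\ref{t.stat}. Section~\ref{s.bound} proves Theorem~\ref{t.stat} from a commutator estimate, which is established in Section~\ref{s.comm}. The appendix recalls the classical inequalities that we use.

\section{Reduction to the stationary estimate}\label{s.reduction}

\begin{proof}[Proof of Theorem~\ref{t.main}, assuming Theorem~\ref{t.stat}]
By elliptic regularity $\AN\subset H^2(\Om)\cap H^1_0(\Om)$. For $z\in\AN$, the estimates \eqref{eq.upper} and \eqref{eq.lower} hold with $f=(\Le-\lambda)z$ for \emph{every} $\lambda\ge0$. Indeed, if $\lambda>2\eps^{-\theta}$, then $\norm{\Le z}\le\norm{(\Le-\lambda)z}$ by the eigenfunction expansion, and we may use Theorem~\ref{t.stat} with $\lambda=0$.

The solution $u_\eps$ is a finite sum of modes and is defined for all $t\in\R$. Let $T\ge1$, fix $\varphi\in C_c^\infty(\R;[0,1])$, and set $\varphi_T(t)=\varphi(t/T)$ and $w=\varphi_Tu_\eps$. Then
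\[
 F:=(\pt_t^2+\Le)w=2\varphi_T'\pt_tu_\eps+\varphi_T''u_\eps .
\]
Conservation of energy and Poincar\'e's inequality give
\begin{equation}\label{eq.F}
 \int_\R\big(\norm{F}^2+\norm{\varphi_T'u_\eps}^2\big)\dd t\le\frac{CE_\eps}{T},
 \qquad
 \int_\R\big(\norm{w}^2+\norm{\gd w}^2\big)\dd t\le CTE_\eps .
\end{equation}
The Fourier transform in time satisfies $\widehat w(\tau)\in\AN$ and $(\Le-\tau^2)\widehat w(\tau)=\widehat F(\tau)$. We apply \eqref{eq.upper} and \eqref{eq.lower} to $\widehat w(\tau)$, square, and integrate in $\tau$. By Plancherel's theorem and \eqref{eq.F},
\begin{equation}\label{eq.Planch}
 \int_\R\norm{\gd w}_{\pt\Om}^2\dd t\le CTE_\eps,
 \qquad
 \int_\R\norm{\gd w}^2\dd t\le C\int_\R\norm{\gd w}_{\pt\Om}^2\dd t+CE_\eps .
\end{equation}
Choosing $\varphi=1$ on $[0,1]$ gives the upper bound in \eqref{eq.obs}.

For the lower bound choose $\varphi\not\equiv0$ supported in $[0,1]$. Testing the equation for $w$ with $\overline w$ and using \eqref{eq.F}, we get $\int\norm{\pt_tw}^2\dd t\le C\int\norm{\gd w}^2\dd t+CE_\eps$. Since $\varphi_T\pt_tu_\eps=\pt_tw-\varphi_T'u_\eps$, it follows from \eqref{eq.F} and \eqref{eq.Planch} that
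\[
 cTE_\eps\le\int_\R\big(\norm{\gd w}^2+\norm{\varphi_T\pt_tu_\eps}^2\big)\dd t
 \le C\int_0^T\norm{\gd u_\eps}_{\pt\Om}^2\dd t+CE_\eps .
\]
The last term is absorbed when $T\ge T_0$.
\end{proof}

\begin{remark}
The cluster estimate \cite[Theorem~1.2]{HZ} also follows. Let $z\in\AN$ be a nonzero combination of eigenfunctions with $|\lambda_{\eps,k}^{1/2}-s|\le\varrho$. As the eigenvalues are bounded below uniformly in $\eps$, we have $s\ge2\varrho$ when $\varrho$ is small. Hence $\norm{\gd z}\simeq s\norm z$ and $\norm{(\Le-s^2)z}\le3\varrho s\norm z$. For small $\varrho$, \eqref{eq.upper} and \eqref{eq.lower} give $\norm{\gd z}_{\pt\Om}\simeq s\norm z$.
\end{remark}

\section{Stationary bounds for the cutoff \texorpdfstring{$\eps^{-\theta}$}{}}\label{s.bound}

Let $\lambda$, $z$ and $f$ be as in Theorem~\ref{t.stat}. Taking real and imaginary parts, we may assume that $z$ is real. Its zero extension lies in $H^1(\R^d)$. Integrals without a domain are over $\R^d$. Put
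\[
 q(u,\phi)=\int\big(A^\eps\gd u\cdot\gd\phi-\lambda u\phi\big),
 \qquad
 D_ku(x)=\frac{u(x+\eps e_k)-u(x-\eps e_k)}{2\eps},
\]
and let $g=\nu\cdot A^\eps\gd z$ on $\pt\Om$. For $u,\phi\in H^1(\R^d)$, Green's formula and the periodicity of $A$ give
\begin{gather}
 q(z,\phi)=\int f\phi+\int_{\pt\Om}g\phi\dd\sigma,\label{eq.Green}\\
 q(D_ku,\phi)=-q(u,D_k\phi).\label{eq.skew}
\end{gather}
We shall work with the differences and the local average of $z$,
\[
 z_k=D_kz,\qquad v(x)=\fint_{[-\eps,\eps]^d}z(x+y)\dd y .
\]

\subsection{Weights}
The signed distance to $\pt\Om$ is $C^{2,1}$ near $\pt\Om$, since its gradient is $-\nu$ composed with the $C^{1,1}$ nearest point projection. Truncating it smoothly, we obtain $r_0\in(0,1)$ and a bounded function $r\in C^{2,1}(\R^d)$ such that $\Om=\{r>0\}$, $|\gd r|\le1$, and $\{|r|\le r_0\}$ is a tubular neighborhood of $\pt\Om$ in which $r$ is the signed distance. Write $\Om_s=\{0<r<s\}$.

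Let $K\ge4d^2$ be a large number, to be fixed at the end of the proof. \emph{Until then, the constants $C$ and $c$ do not depend on $K$.} Set
\[
 R=K\eps,\qquad \gamma=\frac1{\log K},\qquad m=\frac4{2-\theta}>2 .
\]
We have $\lambda R^2\le2K^2\eps^{2-\theta}$ and $\lambda^{m/2}R^{m-1}\le2^{m/2}K^{m-1}\eps$. So for $\eps\le\eps_0(K)$,
\begin{equation}\label{eq.small}
 R\le r_0,\qquad R+\lambda R^2\le\gamma^4,\qquad \lambda^{m/2}R^{m-1}\le1,
\end{equation}
and we assume this from now on. Note also that $K^{-1}\le\gamma\le1$.

On the bounded open set $U=\{r>-R/2\}$ define
\[
 \rho=R+r,\qquad \eta=R^{m-1}\rho^{-m},\qquad \omega=1+\eta .
\]
All integrands below that involve these weights have compact support in $U$. In $U$ we have $R/2\le\rho\le C$ and
\begin{equation}\label{eq.weights}
 \omega\le C/\rho\le C/R,\qquad |\gd\eta|\le m\eta/\rho,\qquad \lambda\eta\le\omega/\rho^2 .
\end{equation}
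The last bound follows from $\lambda\rho^2\le1+(\lambda\rho^2)^{m/2}$ and \eqref{eq.small}. In $\Om_R$ we have $\omega\ge c/R$. The quantity to be estimated is
\[
 M^2=\norm{\gd z}_\omega^2+\norm{z/\rho}_\omega^2+\norm f^2,
 \qquad\text{where }\norm u_\omega^2=\int\omega|u|^2 .
\]

\begin{lemma}\label{l.shift}
For $1\le k\le d$,
\begin{gather}
 \norm{z_k}_\omega+\norm{\gd v}_\omega+\norm{v/\rho}_\omega+\eps^{-1}\norm{z-v}_\omega\le CM,\label{eq.shift1}\\
 \norm{\pt_kv-z_k}_\omega\le C\eps\norm{\gd z_k}_\omega,\label{eq.shift2}\\
 \norm{z/\rho}+\norm{v/\rho}+\norm{\gd v}\le C\norm{\gd z}.\label{eq.shift3}
\end{gather}
\end{lemma}

\begin{proof}
The values of $\rho$, and hence of $\omega$, at two points of $U$ within distance $d\eps$ are comparable. So for $u$ supported in $\{r\ge-d\eps\}$ and $|y|\le d\eps$, translation by $y$ increases $\norm u_\omega$, $\norm{u/\rho}_\omega$ and $\norm{u/\rho}$ by at most a bounded factor, and
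\[
 \norm{u(\cdot+y)-u}_\omega\le|y|\int_0^1\norm{\gd u(\cdot+sy)}_\omega\dd s\le C\eps\norm{\gd u}_\omega .
\]
This gives \eqref{eq.shift1}. It also gives \eqref{eq.shift2}, because $\pt_kv$ is the average of $z_k(\cdot+y)$ over $y\in[-\eps,\eps]^d$ with $y_k=0$. For \eqref{eq.shift3} we use in addition Hardy's inequality \eqref{eq.Hardy}.
\end{proof}

\subsection{Energy estimates}
Each part of the next lemma comes from Caccioppoli's inequality \eqref{eq.Cacc} with a suitable cutoff.

\begin{lemma}\label{l.energy}
For $|y|\le d\eps$ and $1\le k\le d$,
\begin{gather}
 M^2\le C\int\eta\,\frac{z^2}{\rho^2}+C\norm{\gd z}^2+C\norm f^2,\label{eq.E1}\\
 \norm{\gd z}_{\pt\Om}+\eps^{-1}\norm{z(\cdot+y)}_{\pt\Om}\le C\gamma K^{1/2}M,\label{eq.E2}\\
 \eps\norm{\gd z_k}_\omega\le C\gamma M.\label{eq.E3}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{eq.Cacc} with $u=z$ and $\zeta=\eta^{1/2}$. By \eqref{eq.Green} and \eqref{eq.weights},
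\[
 \int\eta|\gd z|^2\le C\norm{z/\rho}_\omega^2+C\norm f\norm{z/\rho}.
\]
Together with \eqref{eq.shift3}, this proves \eqref{eq.E1}.

Next take $u=z$ and the logarithmic cutoff $\zeta$ that equals $1$ for $r\le d\eps$, equals $\log(R/r)/\log(K/d)$ for $d\eps\le r\le R$, and vanishes for $r\ge R$. Then $|\gd\zeta|\le2\gamma/r$ in $\Om$, and \eqref{eq.Cacc} gives
\[
 \norm{\gd z}_{\Om_{d\eps}}^2\le C(\gamma^2+\lambda R^2)\norm{z/r}_{\Om_R}^2+CR\norm f\norm{z/r}_{\Om_R}.
\]
By \eqref{eq.Hardy}, $\norm{z/r}_{\Om_R}\le C\norm{\gd z}_{\Om_R}\le CR^{1/2}M$. Hence, by \eqref{eq.small},
\[
 \eps^{-1}\norm{\gd z}_{\Om_{d\eps}}^2\le CK(\gamma^2+\lambda R^2+R^{1/2})M^2\le C\gamma^2KM^2 .
\]
The bound for $z(\cdot+y)$ in \eqref{eq.E2} now follows from \eqref{eq.trace}. The bound for $\gd z$ follows from \eqref{eq.Rellich}, since \eqref{eq.Hardy} and \eqref{eq.small} give
\[
 \norm{\Le z}_{\Om_\eps}\le\norm f+C\lambda\eps\norm{\gd z}_{\Om_\eps}\le M+C\eps^{-1}\norm{\gd z}_{\Om_\eps}
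 \quad\text{and}\quad \eps\le\gamma^2 .
\]

Finally, fix $k$, take $u=z_k$ and $\zeta=\omega^{1/2}$, and put $\phi=D_k(\omega z_k)$, with no summation. We have $|\gd\zeta|^2+\lambda\zeta^2\le C\omega/R^2$, and $q(z_k,\omega z_k)=-q(z,\phi)$ by \eqref{eq.skew}. So \eqref{eq.Cacc}, \eqref{eq.Green} and \eqref{eq.shift1} give
\[
 \norm{\gd z_k}_\omega^2\le CR^{-2}M^2+C\norm f\norm\phi+C\norm g_{\pt\Om}\norm\phi_{\pt\Om}.
\]
Here $\norm\phi\le\eps^{-1}\norm{\omega z_k}\le C\eps^{-1}R^{-1/2}M$. On $\pt\Om$, where $z=0$,
\[
 |\phi|\le C\eps^{-2}R^{-1}\big(|z(\cdot+2\eps e_k)|+|z(\cdot-2\eps e_k)|\big).
\]
Using \eqref{eq.E2} for both boundary norms, we obtain
\[
 \eps^2\norm{\gd z_k}_\omega^2\le C\big(K^{-2}+\eps R^{-1/2}+\eps R^{-1}K\gamma^2\big)M^2\le C\gamma^2M^2.\qedhere
\]
\end{proof}

\subsection{Correctors and the multiplier}
We recall the standard objects of periodic homogenization; see \cite[Chapters~2--3]{Shen}. The correctors $\chi_j$ are the periodic mean-zero solutions of $\pt_i(a_{ij}+a_{il}\pt_l\chi_j)=0$. By the Schauder estimates, $|\chi_j|+|\gd\chi_j|\le C$. The homogenized matrix $\widehat A=(\widehat a_{ij})$ is the mean of $a_{ij}+a_{il}\pt_l\chi_j$, and it satisfies $\widehat A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. There are periodic functions $S_{lij}\in H^1_{\rm loc}$ with
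\begin{equation}\label{eq.flux}
 a_{ij}+a_{il}\pt_l\chi_j-\widehat a_{ij}=\pt_lS_{lij},\qquad S_{lij}=-S_{ilj},\qquad |S_{lij}|\le C .
\end{equation}
Namely, $S_{lij}=\pt_lG_{ij}-\pt_iG_{lj}$, where $G_{ij}$ is periodic and $\Delta G_{ij}$ is the bounded function on the left of the first identity.

For a vector field $h$ on $U$, define
\[
 b_k=\widehat A\gd h_k,\qquad B_ku=2b_k\cdot\gd u+(\diver b_k)u,\qquad Q_h=\int\pt_kv\,B_kv .
\]
Thus $Q_h$ is the interior term of the symmetrized Rellich identity for $-\diver(\widehat A\gd)$, evaluated at $v$. The following lemma is proved in Section~\ref{s.comm}.

\begin{lemma}\label{l.comm}
Let $h\in C^{1,1}(U;\R^d)$ satisfy
\begin{equation}\label{eq.h}
 |h|\le C,\qquad |\gd h|+\rho|\gd^2h|\le C\omega,
\end{equation}
and put $\mu=K^{-1}+\sup_{|r|\le\eps}|h|$. Then
\begin{equation}\label{eq.comm}
 |Q_h|\le C\norm f\norm{\gd z}+C\mu\gamma K^{1/2}M\norm{\gd z}_{\pt\Om}+C\gamma M^2 .
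\end{equation}
\end{lemma}

\subsection{Non-concentration near the boundary}

\begin{lemma}\label{l.noncon}
If $K$ is large enough, then $M\le C(\norm{\gd z}+\norm f)$.
\end{lemma}

\begin{proof}
Put $X=\widehat A\gd r$ and $\kappa=X\cdot\gd r$, both bounded in $C^{1,1}$. Choose
\[
 h=\Psi X,\qquad \Psi=\frac{1-(R/\rho)^{m-1}}{m-1},\qquad\text{so that }\gd\Psi=\eta\gd r .
\]
This field satisfies \eqref{eq.h}, and $\mu\le C/K$. By \eqref{eq.comm} and \eqref{eq.E2},
\begin{equation}\label{eq.Qup}
 Q_h\le C\norm f\norm{\gd z}+C\gamma M^2 .
\end{equation}

To bound $Q_h$ from below, note that $b_k=\eta X_kX+\Psi\widehat A\gd X_k$. Hence, by \eqref{eq.weights},
\[
 b_k=\eta X_kX+O(1),\qquad \diver b_k=-m\eta\rho^{-1}\kappa X_k+O(\rho^{-1}).
\]
Write $P=X\cdot\gd v$ and $V=\kappa v/\rho$. In view of \eqref{eq.shift3},
\[
 Q_h=\int\eta\,(2P^2-mPV)+O(\norm{\gd z}^2).
\]
An integration by parts, with \eqref{eq.shift3} again, gives
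\[
 \int\eta PV=-\frac12\int v^2\diver(\eta\rho^{-1}\kappa X)=\frac{m+1}2\int\eta V^2+O(\norm{\gd z}^2).
\]
Expanding $2\big(P-\frac{m+1}2V\big)^2\ge0$ shows that $2P^2-mPV\ge(m+2)PV-\frac{(m+1)^2}2V^2$. Therefore
\begin{equation}\label{eq.Qlow}
 Q_h\ge\frac{m+1}2\int\eta V^2-C\norm{\gd z}^2 .
\end{equation}

We have $\kappa\ge\Lambda^{-1}$ where $r\le r_0$, and $\eta\le C$ elsewhere. Also $\norm{(z-v)/\rho}_\omega\le CM/K$ by \eqref{eq.shift1}. Thus
\[
 \int\eta\,\frac{z^2}{\rho^2}\le C\int\eta V^2+C\norm{\gd z}^2+CK^{-2}M^2 .
\]
Combining this with \eqref{eq.E1}, \eqref{eq.Qup} and \eqref{eq.Qlow}, we arrive at
\[
 M^2\le C\norm{\gd z}^2+C\norm f^2+C\gamma M^2 .
\]
Since $C$ does not depend on $K$, the last term is absorbed for large $K$.
\end{proof}

\subsection{Proof of the stationary estimate}

\begin{proof}[Proof of Theorem~\ref{t.stat}]
Let $K$ be large enough for Lemma~\ref{l.noncon}. That lemma and \eqref{eq.E2} give
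\begin{equation}\label{eq.finalup}
 \norm{\gd z}_{\pt\Om}\le CK^{1/2}\big(\norm{\gd z}+\norm f\big).
\end{equation}

For the lower bound, apply Lemma~\ref{l.comm} with $h(x)=x$. Now $Q_h=2\int\widehat A\gd v\cdot\gd v$ and $\mu\le C$, so
\begin{equation}\label{eq.vlow}
 \norm{\gd v}^2\le C\norm fM+CK^{1/2}M\norm{\gd z}_{\pt\Om}+C\gamma M^2 .
\end{equation}
To return from $v$ to $z$, use \eqref{eq.Green} with $\phi=z-v$:
\[
 \int A^\eps\gd z\cdot\gd z=\int A^\eps\gd z\cdot\gd v+\int(\lambda z+f)(z-v)-\int_{\pt\Om}gv\dd\sigma .
\]
Taking $\phi=z$ in \eqref{eq.Green} shows that $\lambda\norm z^2\le CM^2$. So by \eqref{eq.shift1}, \eqref{eq.E2} and \eqref{eq.small}, the last two integrals are bounded by
\[
 C\big(\eps\lambda^{1/2}+\eps+\eps K\gamma^2\big)M^2\le C\gamma M^2 .
\]
Hence $\norm{\gd z}^2\le C\norm{\gd v}^2+C\gamma M^2$. With Lemma~\ref{l.noncon}, \eqref{eq.vlow} and $\norm f\le M$, this yields
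\[
 M^2\le C\norm fM+CK^{1/2}M\norm{\gd z}_{\pt\Om}+C\gamma M^2 .
\]
We now fix $K$ so large that the last term is absorbed, and then fix $\eps_0$ so that \eqref{eq.small} holds. Since $\norm{\gd z}\le M$, we obtain \eqref{eq.lower}, and \eqref{eq.finalup} is \eqref{eq.upper}.
\end{proof}

\section{The commutator estimate}\label{s.comm}

\begin{proof}[Proof of Lemma~\ref{l.comm}]
We write down an exact identity and then pass from $A^\eps$ to $\widehat A$ and from $z$ to $v$.

\smallskip
\emph{Step 1. The identity.} Put
\[
 p_k=h_k+\eps\chi_j^\eps\pt_jh_k,\qquad \phi=p_kz_k+D_k(p_kz),\qquad W_k=z_k\gd z-z\gd z_k .
\]
By \eqref{eq.skew} and the symmetry of $A$,
\begin{equation}\label{eq.exact}
 q(z,\phi)=q(z,p_kz_k)-q(z_k,p_kz)=\int A^\eps\gd p_k\cdot W_k .
\end{equation}
The terms containing $\lambda$ have cancelled.

By \eqref{eq.h} and \eqref{eq.weights}, $|p-h|\le C/K$ and $|\gd p|\le C/\rho$. Since $\norm{D_ku}\le\norm{\gd u}$, it follows from \eqref{eq.shift3} that $\norm\phi\le C\norm{\gd z}$. On $\pt\Om$ we have $|\phi|\le C\mu\eps^{-1}\sum_{k,\pm}|z(\cdot\pm\eps e_k)|$. So \eqref{eq.Green} and \eqref{eq.E2} give
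\[
 |q(z,\phi)|\le C\norm f\norm{\gd z}+C\mu\gamma K^{1/2}M\norm{\gd z}_{\pt\Om}.
\]
It remains to show that the right side of \eqref{eq.exact} equals $Q_h+O(\gamma M^2)$. We shall use \eqref{eq.shift1} together with the bound
\begin{equation}\label{eq.zk}
 \eps\big(\norm{\gd z_k}_\omega+\norm{z_k/\rho}_\omega\big)\le C\gamma M,
\end{equation}
which follows from \eqref{eq.E3}, \eqref{eq.shift1} and $\eps/\rho\le2/K$.

\smallskip
\emph{Step 2. From $A^\eps$ to $\widehat A$.} By \eqref{eq.flux} and \eqref{eq.h},
\[
 (A^\eps\gd p_k-b_k)_i=\eps\,\pt_l(S_{lij}^\eps)\,\pt_jh_k+O(\eps\omega/\rho).
\]
We integrate by parts in $x_l$. As $S_{lij}$ is antisymmetric in $l$ and $i$, the second derivatives of $z$ and $z_k$ cancel:
\[
 \int\pt_l(S_{lij}^\eps)\,\pt_jh_k\,(W_k)_i
 =-\int S_{lij}^\eps\big(\pt_l\pt_jh_k\,(W_k)_i+2\,\pt_jh_k\,\pt_lz_k\,\pt_iz\big).
\]
This holds when $z$ and $z_k$ are replaced by smooth functions with compact support in $U$, and it extends to $H^1$ by density. Consequently, by \eqref{eq.zk},
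\[
 \Big|\int(A^\eps\gd p_k-b_k)\cdot W_k\Big|
 \le C\eps\sum_k\int\omega\Big(\frac{|z_k||\gd z|+|z||\gd z_k|}{\rho}+|\gd z_k||\gd z|\Big)\le C\gamma M^2 .
\]

\smallskip
\emph{Step 3. From $z$ to $v$.} Integration by parts shows that $\int b_k\cdot W_k=\int z_kB_kz$ and that $B_k$ is skew-symmetric. Therefore
\[
 \int b_k\cdot W_k-Q_h=-\int(z-v)\,B_kz_k+\int(z_k-\pt_kv)\,B_kv .
\]
By \eqref{eq.h}, $|B_ku|\le C\omega(|\gd u|+|u|/\rho)$. The first integral on the right is thus $O(\gamma M^2)$ by \eqref{eq.shift1} and \eqref{eq.zk}. The second is $O(\gamma M^2)$ by \eqref{eq.shift2}, \eqref{eq.zk} and \eqref{eq.shift1}.
\end{proof}

\appendix

\section{Classical inequalities}

The notation is that of Section~\ref{s.bound}. Periodicity plays no role here.

\begin{lemma}
If $u\in H^1(\R^d)$ has compact support and $\zeta$ is Lipschitz near that support, then
\begin{equation}\label{eq.Cacc}
 \int\zeta^2|\gd u|^2\le C\int\big(|\gd\zeta|^2+\lambda\zeta^2\big)u^2+C|q(u,\zeta^2u)| .
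\end{equation}
\end{lemma}

\begin{proof}
Apply Young's inequality to the last term in
\[
 \int\zeta^2A^\eps\gd u\cdot\gd u=q(u,\zeta^2u)+\lambda\int\zeta^2u^2-2\int\zeta u\,A^\eps\gd u\cdot\gd\zeta.\qedhere
\]
\end{proof}

\begin{lemma}
Let $z\in H_0^1(\Om)$ be extended by zero, $0<s\le r_0$ and $|y|\le s$. Then
\begin{gather}
 \norm{z/r}_{\Om_s}\le C\norm{\gd z}_{\Om_s},\qquad \norm{z/r}_\Om\le C\norm{\gd z},\label{eq.Hardy}\\
 \norm{z(\cdot+y)}_{\pt\Om}^2\le Cs\norm{\gd z}_{\Om_s}^2 .\label{eq.trace}
\end{gather}
\end{lemma}

\begin{proof}
Normal coordinates on $\{|r|\le r_0\}$ have a Jacobian bounded above and below. Along each normal we apply Hardy's inequality $\int_0^s|u(t)/t|^2\dd t\le4\int_0^s|u'(t)|^2\dd t$, valid when $u(0)=0$. This gives the first bound in \eqref{eq.Hardy}, and the second then follows from Poincar\'e's inequality. The function $z(\cdot+y)$ vanishes on $\{r<-s\}$. Integrating along normals from $r=-s$ to $r=0$, we get
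\[
 \norm{z(\cdot+y)}_{\pt\Om}^2\le Cs\int_{-s<r<0}|\gd z(x+y)|^2\dd x\le Cs\norm{\gd z}_{\Om_s}^2.\qedhere
\]
\end{proof}

\begin{lemma}
If $z\in H^2(\Om)\cap H_0^1(\Om)$ and $\eps\le r_0$, then
\begin{equation}\label{eq.Rellich}
 \norm{\gd z}_{\pt\Om}^2\le C\eps^{-1}\norm{\gd z}_{\Om_\eps}^2+C\eps\norm{\Le z}_{\Om_\eps}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=(1-r/\eps)_+\gd r$. On $\pt\Om$, $Y=-\nu$ and $\gd z$ is normal. The divergence theorem for the field $(A^\eps\gd z\cdot\gd z)Y-2(Y\cdot\gd z)A^\eps\gd z$ therefore gives
\[
 \int_{\pt\Om}A^\eps\gd z\cdot\gd z\dd\sigma
 =\int_{\Om_\eps}\big\{\pt_k(Y_ka_{ij}^\eps)\pt_iz\,\pt_jz-2\,\pt_iY_k\,a_{ij}^\eps\pt_jz\,\pt_kz+2(Y\cdot\gd z)\Le z\big\}.
\]
Since $|Y|\le1$ and $|\gd Y|+|\gd(A^\eps)|\le C/\eps$, this proves \eqref{eq.Rellich}.
\end{proof}

\end{document}
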